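\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfU}{\mathfrak{U}}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\1}{\mathbf{1}}

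\begin{document}

\title{Stochastic Target Games: Dynamic Programming without Regularity and an Independence Result}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider games in which a diffusion has to reach a target almost surely against every control of an opponent. When the first player acts on one scalar component, as in the model of Bouchard and Nutz, we prove the geometric dynamic programming principle in its exact form, for Borel payoffs, Borel control sets and arbitrary families of stopping times. No concavity, comparison principle or invertibility of the volatility is assumed. We also obtain a dual formula and the viscosity property of the value function. When the first player may act on all components, we show that the principle is independent of the ZFC axioms. In the constructible universe it fails for a game with smooth coefficients and compact convex control sets, whereas it holds for all games after adding $\aleph_1$ random reals.
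\end{abstract}

\section{Introduction}

In a stochastic target game, a player has to bring a diffusion into a given set at time $T$, with probability one and whatever her opponent does. The opponent chooses a control $\alpha$ with values in a set $A$. The player answers through a non-anticipating strategy $\mfu$ with a control $\nu=\mfu[\alpha]$ taking values in a set $U$. In the model of Bouchard and Nutz \cite{BN}, the state $(X,Y)\in\R^d\times\R$ follows
\begin{equation}\label{dyn}
\left\{\begin{aligned}
dX(s)&=\mu_X(s,X(s),\alpha_s)\,ds+\sigma_X(s,X(s),\alpha_s)\,dW_s,\\
dY(s)&=\mu_Y(s,X(s),Y(s),\nu_s,\alpha_s)\,ds+\sigma_Y(s,X(s),Y(s),\nu_s,\alpha_s)^\top dW_s,
\end{aligned}\right.
\end{equation}
and the value function is
\begin{equation}\label{value}
v(t,x)=\inf\big\{y:\ \exists\,\mfu\text{ such that }Y^{\mfu,\alpha}_{t,x,y}(T)\ge g(X^\alpha_{t,x}(T))\text{ a.s.\ for all }\alpha\big\}.
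\end{equation}

Without an opponent, the geometric dynamic programming principle (GDP) of Soner and Touzi \cite{ST} allows one to replace the terminal constraint by $Y(\theta)\ge v(\theta,X(\theta))$ at a stopping time $\theta$. The necessity of this constraint is called GDP1 and its sufficiency GDP2. The proof of GDP2 selects continuations measurably. Whether this can be done for strategies is raised as an open problem in \cite{BN}.

For targets in expectation, continuity provides a way around the problem \cite{BMN}. For almost-sure targets, two approaches are known. The proof in \cite{BN} uses smooth supersolutions. It assumes that $g$ is Lipschitz, that $u\mapsto\sigma_Y$ is a bijection onto $\R^d$, and that $\mu_Y$ is Lipschitz and concave when expressed through the inverse map. It also needs a condition at time $T$ and a comparison principle for the Hamilton--Jacobi--Bellman equation. Bayraktar and Li \cite{BL} removed the concavity by the stochastic Perron method. They keep the invertibility and the Lipschitz condition, and they reach $v$, and then the GDP, through comparison. In financial terms, both results concern continuous prices in complete markets without constraints.

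Our first result is that none of these hypotheses is needed. Under basic Lipschitz, growth and boundedness conditions, for Borel $g$ and any family of stopping times $\theta=\theta^{\mfu,\alpha}$,
\begin{equation}\label{exact}
v(t,x)=\inf\big\{y:\ \exists\,\mfu\text{ such that }Y^{\mfu,\alpha}_{t,x,y}(\theta)\ge v(\theta,X^\alpha_{t,x}(\theta))\text{ a.s.\ for all }\alpha\big\}.
\end{equation}
This formula contains $v$ itself, although $v$ may be discontinuous. The argument has four parts.
\begin{itemize}
\item[(a)] Define a dual function $w\le v$ by penalized backward equations that only the opponent controls.
\item[(b)] Decompose $w(\cdot,X^\alpha)$ for each $\alpha$ separately.
\item[(c)] Track this process with a control whose precision increases as $Y$ approaches it. The construction is non-anticipating and yields $v=w$ (Theorem~\ref{dual}).
\item[(d)] Deduce the GDP (Theorems~\ref{gdp1} and~\ref{gdp2}) and the viscosity property (Theorems~\ref{super} and~\ref{sub}).
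\end{itemize}

One would like to remove the remaining structural restriction too, and let $\nu$ act on the whole state as in \cite{ST}. Our second result (Theorem~\ref{indep}) is that the GDP for such games \emph{can be neither proved nor refuted in ZFC}, provided ZFC is consistent. In G\"odel's constructible universe, there is a game with $C_b^\infty$ data in which the player loses although she can reach the \emph{interior} of the winning region at a deterministic time. Its value function is not a viscosity solution. In the random real model, on the other hand, both parts of the principle hold for every game. This answers the question of \cite{BN}: a selection theorem strong enough to give GDP2 for all games is consistent with the usual axioms, but does not follow from them.

Several ingredients come from earlier work. The dual formula was observed in \cite[Remark~3.2]{BN} under the hypotheses made there. Decomposing a dual value under each model is the method of \cite{STZ} for second order target problems. It was extended to measurable data in \cite{NN} and, for Lipschitz generators, in \cite{PTZ}. Semicontinuous generators are treated in \cite{DHK}, under convexity or normalization conditions and with a prescribed modulus of continuity for the supersolutions. Our penalization follows \cite{Pe}, and step (b) rests on \cite{BPT}. Set-theoretic obstructions to measurability are known for parametrized one-shot games \cite{PS,Le}; in particular, \cite{Le} links equilibrium selection to the measurability of $\mathbf\Delta^1_2$ sets. Our forcing argument adapts the homogeneity technique of Solovay \cite{So}. The axiom of choice was used to construct strategies for deterministic games in \cite{CP}.

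Section~\ref{s2} contains the results for \eqref{dyn}, and Section~\ref{s3} proves the duality on which they are based. Section~\ref{s4} treats general games. Section~\ref{s5} gives an application to super-hedging.

\section{Geometric dynamic programming without regularity}\label{s2}

\subsection{Problem formulation}

Let $W$ be the canonical process on the $d$-dimensional Wiener space $(\Omega,\P)$ over $\R_+$. Fix $T>0$ and set $\D=[0,T]\times\R^d$, $\D_T=\{T\}\times\R^d$ and $\D_{<T}=\D\setminus\D_T$. Let $\F^t=(\Fc^t_s)$ be the augmented filtration of $(W_s-W_t)_{s\ge t}$, and $\Tc^t$ the set of its stopping times with values in $[t,T]$.

The control sets $U$ and $A$ are non-empty Borel subsets of Euclidean spaces. We write $\Uc^t$ and $\Ac^t$ for the $\F^t$-predictable processes on $[t,T]$ with values in these sets, identified up to $\P\otimes dt$-nullsets. Two controls separate at the stopping time
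\[
\tau(\alpha,\alpha'):=\inf\Big\{s\ge t:\int_t^s\1_{\{\alpha_r\ne\alpha'_r\}}\,dr>0\Big\}\wedge T.
\]
A \emph{strategy} is a map $\mfu:\Ac^t\to\Uc^t$ which is non-anticipating:
\begin{equation}\label{na}
\tau(\mfu[\alpha],\mfu[\alpha'])\ge\tau(\alpha,\alpha')\quad\text{a.s.\ for all }\alpha,\alpha'.
\end{equation}
We shall often use that two solutions of a Lipschitz equation with the same initial condition agree until their controls separate.

The functions $\mu_X,\sigma_X$ are continuous, bounded and $K$-Lipschitz in $x$. The functions $\mu_Y,\sigma_Y$ of $(t,x,y,u,a)$ are Borel, continuous in $u$ and $K$-Lipschitz in $y$. Moreover, for some $u_o\in U$,
\begin{equation}\label{growth}
|\mu_Y|\le K(1+|y|+|\sigma_Y|),\qquad |\sigma_Y(t,x,0,u_o,a)|\le K.
\end{equation}
Given $(t,x)$ and $\alpha$, a control $\nu$ is \emph{admissible} if $\sigma_Y(\cdot,X^\alpha_{t,x},0,\nu,\alpha)\in L^2(\P\otimes dt)$. Then \eqref{dyn} has a unique solution $(X^\alpha_{t,x},Y^{\nu,\alpha}_{t,x,y})$ starting from $(x,y)$ at time $t$, and its coefficients are square-integrable.

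Let $\mfU^{t,x}$ be the set of strategies all of whose responses are admissible, and write $Y^{\mfu,\alpha}$ for $Y^{\mfu[\alpha],\alpha}$. We say that $\mfu\in\mfU^{t,x}$ \emph{wins} from $(t,x,y)$ if it meets the constraint in \eqref{value}, and we define $v$ with this class. As a standing assumption,
\begin{equation}\label{bdd}
g\text{ is bounded and Borel, and }v\text{ is bounded from above.}
\end{equation}

\begin{remark}
The conditions \eqref{growth} and \eqref{bdd} follow from the standing conditions of \cite{BN} together with Assumptions~1 and~3 of that paper. Two conventions differ.

First, \cite{BN} states non-anticipativity with equality of paths at all times. To pass from either notion to the other, replace the input and output of a strategy by the versions obtained by Lebesgue differentiation from the left.

Second, \cite{BN} puts the integrability condition on $\nu$, whereas we put it on $\sigma_Y$. For bounded $U$ the classes in the setting of \cite{BN} are the same. Under the full hypotheses of \cite{BN}, the two value functions agree by Theorems~\ref{super} and~\ref{sub} and comparison.
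\end{remark}

\subsection{The dual problem}

The best drift that is compatible with a volatility close to $z\in\R^d$ is
\[
f(t,x,y,z,a):=\inf_{\delta>0}\,\sup\big\{\mu_Y(t,x,y,u,a):u\in U,\ |\sigma_Y(t,x,y,u,a)-z|<\delta\big\}\in[-\infty,\infty),
\]
where $\sup\emptyset=-\infty$. For integers $n>K$, set
\[
f_n(t,x,y,z,a):=\sup_{u\in U}\big\{\mu_Y(t,x,y,u,a)-n|\sigma_Y(t,x,y,u,a)-z|\big\}.
\]
By \eqref{growth},
\begin{equation}\label{far}
\mu_Y-n|\sigma_Y-z|\le K(1+|y|+|z|)-(n-K)|\sigma_Y-z|,
\end{equation}
and it follows that $f_n\downarrow f$. Each $f_n$ is Borel, because the supremum can be restricted to a countable dense set. It is uniformly Lipschitz in $(y,z)$, and bounded at $(y,z)=0$.

Fix $(t,x)$ and $\alpha\in\Ac^t$. For $\vt\le\theta$ in $\Tc^t$ and $\xi\in L^2(\Fc^t_\theta)$, let $\Ec^{n,\alpha}_{\vt,\theta}[\xi]:=\bar Y_\vt$, where
\[
\bar Y_s=\xi-\int_s^\theta f_n(r,X^\alpha_{t,x}(r),\bar Y_r,\bar Z_r,\alpha_r)\,dr-\int_s^\theta\bar Z_r^\top dW_r .
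\]
By the standard theory \cite{EPQ}, these operators are time-consistent, continuous in $L^2$, and non-decreasing in $\xi$ and in $n$. If $dY=b\,ds+Z^\top dW$ with square-integrable coefficients, then
\begin{equation}\label{comp}
b\le f_n(\cdot,X^\alpha_{t,x},Y,Z,\alpha)\text{ on }[\vt,\theta]\quad\Longrightarrow\quad Y(\vt)\ge\Ec^{n,\alpha}_{\vt,\theta}[Y(\theta)],
\end{equation}
and likewise with both inequalities reversed. Since $\mu_Y\le f(t,x,y,\sigma_Y,a)$, the implication \eqref{comp} applies to $Y^{\nu,\alpha}_{t,x,y}$ for every admissible $\nu$. Finally, for bounded Lipschitz $\psi$,
\begin{equation}\label{short}
\big|\Ec^{n,\alpha}_{t,T}[\psi(X^\alpha_{t,x}(T))]-\psi(x)\big|\le c_{n,\psi}\sqrt{T-t}.
\end{equation}
Define
\[
w_n(t,x):=\sup_{\alpha\in\Ac^t}\Ec^{n,\alpha}_{t,T}[g(X^\alpha_{t,x}(T))],\qquad w:=\sup_{n>K}w_n .
\]
The following result is proved in Section~\ref{s3}.

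\begin{theorem}\label{dual}
We have $v=w$. This function is bounded and upper semianalytic, hence universally measurable. Let $(t,x)\in\D$, $\alpha\in\Ac^t$ and $\vt\le\theta$ in $\Tc^t$.
\begin{itemize}
\item[(i)] There are $\alpha^n\in\Ac^t$ with $\tau(\alpha,\alpha^n)\ge\theta$ such that $\Ec^{n,\alpha^n}_{\theta,T}[g(X^{\alpha^n}_{t,x}(T))]\to w(\theta,X^\alpha_{t,x}(\theta))$ a.s.
\item[(ii)] For all $n>K$, we have $w(\vt,X^\alpha_{t,x}(\vt))\ge\Ec^{n,\alpha}_{\vt,\theta}[w(\theta,X^\alpha_{t,x}(\theta))]$ a.s.
\item[(iii)] For every $y>w(t,x)$, some strategy wins from $(t,x,y)$. This also holds for $y=w(t,x)$ if there is a Borel map $\hat u(t,x,y,z,a)\in U$ at which $(\mu_Y,\sigma_Y)=(f,z)$ whenever $f>-\infty$.
\end{itemize}
\end{theorem}

Such a map $\hat u$ exists in the setting of \cite{BN}. It also exists whenever $U$ is compact, by Borel selection from compact sections \cite[Theorem~18.18]{Ke}.

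\subsection{First part of the principle and supersolution property}

\begin{theorem}[GDP1]\label{gdp1}
If $y>v(t,x)$, there is a strategy that wins from $(t,x,y)$. Every winning strategy $\mfu$ satisfies
\[
Y^{\mfu,\alpha}_{t,x,y}(\theta)\ge v(\theta,X^\alpha_{t,x}(\theta))\quad\text{a.s.\ for all }\alpha\in\Ac^t,\ \theta\in\Tc^t.
\]
\end{theorem}

\begin{proof}
Existence is Theorem~\ref{dual}(iii). With $\alpha^n$ as in part (i) of that theorem, \eqref{na} and \eqref{comp} give
\[
Y^{\mfu,\alpha}_{t,x,y}(\theta)=Y^{\mfu,\alpha^n}_{t,x,y}(\theta)\ge\Ec^{n,\alpha^n}_{\theta,T}[g(X^{\alpha^n}_{t,x}(T))].
\]
Now let $n\to\infty$.
\end{proof}

Lower and upper stars denote semicontinuous envelopes. Set
\[
L(t,x,y,q,p,M):=\inf_{a\in A}\Big\{f(t,x,y,\sigma_X^\top p,a)-q-\mu_X^\top p-\tfrac12{\rm Tr}[\sigma_X\sigma_X^\top M]\Big\},
\]
with $\mu_X,\sigma_X$ evaluated at $(t,x,a)$. Define $\bar L$ in the same way, with $f(\cdot,a)$ replaced by its upper semicontinuous envelope $\bar f(\cdot,a)$. We abbreviate $L(\cdot,\vp,\partial_t\vp,D\vp,D^2\vp)$ to $L\vp$, and put
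\[
\Lc^a\vp:=\partial_t\vp+\mu_X(\cdot,a)^\top D\vp+\tfrac12{\rm Tr}[\sigma_X\sigma_X^\top(\cdot,a)D^2\vp].
\]
Under the hypotheses of \cite{BN}, $\bar L=L_*=L$ is the operator of that paper.

\begin{theorem}\label{super}
The function $v_*$ is a viscosity supersolution of $\bar L\vp=0$ on $\D_{<T}$, and $v_*\ge g_*$ on $\D_T$.
\end{theorem}

\begin{proof}
For the boundary inequality, use $v\ge w_n$ and apply \eqref{short} to the bounded Lipschitz minorants of $g$.

Let $\vp$ be smooth and let $v_*-\vp$ have a strict local minimum, equal to zero, at $(t_o,x_o)\in\D_{<T}$. Suppose that, for some $a\in A$ and $c\in\R$,
\[
\bar f(\cdot,\vp,\sigma_X^\top D\vp,a)<c<\Lc^a\vp\quad\text{at }(t_o,x_o).
\]
Then $f(\cdot,a)<c$ within some distance $2\delta$ of the argument on the left. Within distance $\delta$ of it, we have $f_n(\cdot,a)\le c$ for a large $n$. Indeed, the points $u$ with $|\sigma_Y-z|<\delta$ satisfy $\mu_Y<c$, and \eqref{far} takes care of the others.

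Hence there are $\eta>0$ and a closed ball $B$ of $\D$ around $(t_o,x_o)$, disjoint from $\D_T$, such that
\[
f_n(\cdot,\vp+\eta,\sigma_X^\top D\vp,a)\le\Lc^a\vp\ \text{ on }B,\qquad \vp+\eta\le v\ \text{ on }\partial B.
\]
Boundaries are taken relative to $\D$. For $(t,x)\in B$, let $\theta$ be the hitting time of $\partial B$ by $(\cdot,X^a_{t,x})$. By It\^o's formula, the reverse form of \eqref{comp} and Theorem~\ref{dual}(ii),
\[
\vp(t,x)+\eta\le\Ec^{n,a}_{t,\theta}[v(\theta,X^a_{t,x}(\theta))]\le v(t,x).
\]
This contradicts $v_*(t_o,x_o)=\vp(t_o,x_o)$.
\end{proof}

\subsection{Second part of the principle and subsolution property}

In the next statement, the control and the stopping time may depend on $\alpha$ in any way, even an anticipating one. Together with Theorem~\ref{gdp1}, it proves \eqref{exact}.

\begin{theorem}[GDP2]\label{gdp2}
Let $(t,x,y)\in\D\times\R$. Suppose that for each $\alpha\in\Ac^t$ there are an admissible $\nu$ and $\theta\in\Tc^t$ such that $Y^{\nu,\alpha}_{t,x,y}(\theta)\ge v(\theta,X^\alpha_{t,x}(\theta))$ a.s. Then $y\ge v(t,x)$.
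\end{theorem}

\begin{proof}
Since $v=g$ on $\D_T$, Theorem~\ref{dual}(ii) and time consistency give
\begin{equation}\label{tower}
\Ec^{n,\alpha}_{t,\theta}[v(\theta,X^\alpha_{t,x}(\theta))]\ge\Ec^{n,\alpha}_{t,T}[g(X^\alpha_{t,x}(T))]
\end{equation}
for all $n,\alpha,\theta$. For the stopping time of the hypothesis, the left side is at most $y$ by \eqref{comp}. Taking the supremum over $n$ and $\alpha$ yields $y\ge w(t,x)=v(t,x)$.
\end{proof}

\begin{theorem}\label{sub}
The function $v^*$ is a viscosity subsolution of
\[
L_*\vp=0\ \text{ on }\D_{<T},\qquad \min\{L_*\vp,\ \vp-g^*\}=0\ \text{ on }\D_T.
\]
If $f$ is finite and uniformly Lipschitz in $z$, then $v=w_n$ for large $n$, and $v^*\le g^*$ on $\D_T$.
\end{theorem}

\begin{proof}
Let $v^*-\vp$ have a strict local maximum on $\D$, equal to zero, at $(t_o,x_o)$, and suppose that the asserted inequality fails there. Then there are $\eta>0$ and a closed ball $B$ around this point such that
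\[
L(\vp-\eta)\ge0\ \text{ on }B,\qquad \vp-\eta\ge v\ \text{ on }\partial B\cup(B\cap\D_T).
\]
Given $(t,x)\in B$ and $\alpha$, let $\theta$ be the hitting time of $\partial B\cup\D_T$ by $(\cdot,X^\alpha_{t,x})$. As $f\le f_n$, we can apply \eqref{comp} to $\vp(\cdot,X^\alpha_{t,x})-\eta$ on $[t,\theta]$. Thus $\vp(t,x)-\eta$ dominates the left side of \eqref{tower}. It follows that $v\le\vp-\eta$ on $B$, a contradiction.

If $f$ is $n$-Lipschitz in $z$, then $\mu_Y-n|\sigma_Y-z|\le f(t,x,y,z,a)$, so that $f_n=f$. Hence $v=w_n$, and we apply \eqref{short} to the bounded Lipschitz majorants of $g$.
\end{proof}

The subsolution inequality says little if $f=-\infty$ on a dense set. For compact control sets, the equation nevertheless determines $v$.

\begin{corollary}\label{minimal}
Let $U$ and $A$ be compact, let $\mu_Y,\sigma_Y$ be continuous and uniformly Lipschitz in $x$, and let $g$ be lower semicontinuous. Then $v$ is the smallest bounded lower semicontinuous viscosity supersolution of $L\vp=0$ on $\D_{<T}$ that dominates $g$ on $\D_T$.
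\end{corollary}

\begin{proof}
By compactness $f$ is upper semicontinuous, so $v_*$ is such a supersolution by Theorem~\ref{super}. Let $\phi$ be any such supersolution. It is also a supersolution for the operator $L_n\ge L$ built from $f_n$. Since $f_n$ is continuous and uniformly Lipschitz in $(x,y,z)$, the classical comparison theorem for bounded semicontinuous sub- and supersolutions applies to $L_n$; see \cite[Sections~5.D and~8]{CIL}.

For bounded Lipschitz $\psi\le g$, consider the game with control set $\R^d$, volatility $u$, drift $f_n(t,x,y,u,a)$ and payoff $\psi$. The control $u=0$ shows that \eqref{bdd} holds. Theorem~\ref{sub} for this game and comparison give $\phi(t,x)\ge\Ec^{n,\alpha}_{t,T}[\psi(X^\alpha_{t,x}(T))]$ for all $\alpha$. Letting $\psi\uparrow g$, we obtain $\phi\ge w=v$. The choice $\phi=v_*$ shows that $v=v_*$.
\end{proof}

\section{On the construction of winning strategies}\label{s3}

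\subsection{Two preliminary results}

We first recall how controls are conditioned and concatenated; compare \cite{ST,CTT}. With convergence in measure, $\Ac^0$ is a Borel subset of a Polish space. We fix representatives such that $(\beta,r,\omega)\mapsto\beta_r(\omega)$ is measurable for the product of the Borel and the raw predictable $\sigma$-fields. To obtain them, take the first element of a fixed dense sequence within distance $2^{-k}$ of $\beta$, and pass to the pointwise limit where it exists in $A$; elsewhere use a constant.

The shift $\beta^{[s]}_r:=\beta_{r-s}(W_{s+\cdot}-W_s)$ maps $\Ac^0$ onto $\Ac^s$. For $\theta\in\Tc^t$, set $W^\theta:=W_{\theta+\cdot}-W_\theta$. Given $\alpha\in\Ac^t$ and an $\Fc^t_\theta$-measurable random variable $\mathbf b$ with values in $\Ac^0$, define
\[
(\alpha\oplus_\theta\mathbf b)_r:=\alpha_r\1_{\{r\le\theta\}}+\mathbf b_{r-\theta}(W^\theta)\1_{\{r>\theta\}}.
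\]
The same notation is used for $U$-valued controls.

\begin{lemma}\label{cond}
{\rm(i)} The controls $\alpha\oplus_\theta\mathbf b$ are exactly the $\alpha'\in\Ac^t$ with $\tau(\alpha,\alpha')\ge\theta$.

{\rm(ii)} Consider a controlled stochastic differential equation whose coefficients are Borel, and uniformly Lipschitz and of linear growth in the state. The law of the solution started at $(s,x)$ with control $\beta^{[s]}$ is a Borel function of $(s,x,\beta)$. Its value at $(\theta,X(\theta),\mathbf b)$ is the conditional law, given $\Fc^t_\theta$, of the solution after $\theta$ under $\alpha\oplus_\theta\mathbf b$.

{\rm(iii)} The function $J_n(s,x,\beta):=\Ec^{n,\beta^{[s]}}_{s,T}[g(X^{\beta^{[s]}}_{s,x}(T))]$ is bounded and Borel. For $\alpha'=\alpha\oplus_\theta\mathbf b$,
\[
\Ec^{n,\alpha'}_{\theta,T}[g(X^{\alpha'}_{t,x}(T))]=J_n(\theta,X^\alpha_{t,x}(\theta),\mathbf b)\quad\text{a.s.}
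\]
\end{lemma}

\begin{proof}
A monotone class argument shows that $\alpha\oplus_\theta\mathbf b$ is predictable. Conversely, choose versions of $\alpha'$ and $\theta$ for the raw filtration, extend $\alpha'$ by a constant after $T$, and let $\mathbf b(\omega)$ be the class of
\[
(r,\omega')\mapsto\alpha'_{\theta(\omega)+r}\big(\omega_{\cdot\wedge\theta(\omega)}+\omega'_{(\cdot-\theta(\omega))^+}\big).
\]
This proves (i). Stochastic integrals, conditional expectations, martingale representations and limits in probability preserve measurable dependence on a parameter; see \cite{SY}. By Picard iteration, the forward and backward solutions therefore have versions that are jointly measurable in $(s,x,\beta)$ and the driving path. Since $W^\theta$ is a Brownian motion independent of $\Fc^t_\theta$, substituting $(\theta,X(\theta),\mathbf b)$ and $W^\theta$ produces solutions of the equations after $\theta$. Uniqueness gives (ii) and (iii).
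\end{proof}

The second tool is the following case of \cite[Theorem~3.1]{BPT}. No orthogonal martingale appears because the filtration is Brownian.

\begin{lemma}\label{mertens}
Let $S(\theta)$, $\theta\in\Tc^t$, be uniformly bounded $\Fc^t_\theta$-measurable random variables with $S(\vt)=S(\theta)$ on $\{\vt=\theta\}$. Suppose that $S(\vt)\ge\Ec^{n,\alpha}_{\vt,\theta}[S(\theta)]$ whenever $\vt\le\theta$. Then there is an optional process $V$ with $V_\theta=S(\theta)$ for all $\theta$, and
\[
V=S(t)+\int_t^\cdot f_n(r,X^\alpha_{t,x}(r),V_r,Z_r,\alpha_r)\,dr+\int_t^\cdot Z_r^\top dW_r-C^n,
\]
where $Z\in L^2(\P\otimes dt)$ is predictable and $C^n$ is a predictable non-decreasing process with $C^n_t=0$.
\end{lemma}

\subsection{Proof of Theorem~\ref{dual}}

\emph{Step 1. Properties of $w$.} If $\mfu$ wins from $(t,x,y)$, then \eqref{comp} gives $y\ge w(t,x)$. Thus $w_n\le w\le v$, and $w$ is bounded. We have $w_n=\sup_\beta J_n(\cdot,\beta)$. By \cite[Propositions~7.47 and~7.50]{BS}, $w_n$ is upper semianalytic, and there is a universally measurable $\beta_n:\D\to\Ac^0$ with $J_n(\cdot,\beta_n)\ge w_n-1/n$. In particular, $w$ is upper semianalytic.

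Write $X=X^\alpha_{t,x}$ and set
\[
\alpha^n:=\alpha\oplus_\theta\beta_n(\theta,X(\theta)),\qquad \xi_n:=\Ec^{n,\alpha^n}_{\theta,T}[g(X^{\alpha^n}_{t,x}(T))].
\]
By Lemma~\ref{cond}, $\xi_n$ is within $1/n$ of $w_n(\theta,X(\theta))$. This proves (i), with bounded convergence. For $k\ge n$, the same lemma at time $\vt$ gives
\[
w(\vt,X(\vt))\ge\Ec^{k,\alpha^k}_{\vt,T}[g(X^{\alpha^k}_{t,x}(T))]=\Ec^{k,\alpha}_{\vt,\theta}[\xi_k]\ge\Ec^{n,\alpha}_{\vt,\theta}[\xi_k].
\]
Letting $k\to\infty$ proves (ii).

\medskip\noindent
\emph{Step 2. Decomposition.} Fix $\alpha$ and apply Lemma~\ref{mertens} to $S(\theta)=w(\theta,X(\theta))$ for each $n$. The process $V$ does not depend on $n$. Neither does $Z$, because a continuous martingale of finite variation is constant. Evaluating the generators along $(\cdot,X,V,Z,\alpha)$, we find that $C^k=C^n-\int_t^\cdot(f_n-f_k)\,dr$ is non-decreasing for all $k\ge n$. By monotone convergence, $f_n-f$ is a.s.\ integrable in time, and $C:=C^n-\int_t^\cdot(f_n-f)\,dr$ is non-decreasing.

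Replace $V$ and $C$ by their right limits on $[t,T)$, which changes each path at countably many times only. We obtain a bounded c\`adl\`ag process with
\begin{equation}\label{decomp}
dV=f(\cdot,X,V,Z,\alpha)\,ds+Z^\top dW-dC,\qquad V_t\le w(t,x),\qquad V_T=g(X(T)),
\end{equation}
along which $f$ is finite $\P\otimes dt$-a.e.

\medskip\noindent
\emph{Step 3. Tracking.} Fix a dense sequence in $U$. Where $f(t,x,y,z,a)>-\infty$, let $\hat u_k(t,x,y,z,a)$ be its first element at which
\[
|\sigma_Y-z|<1/k\quad\text{and}\quad\mu_Y>f-1/k.
\]
There is one, by the definition of $f$ and continuity in $u$. Elsewhere let $\hat u_k=u_o$. These maps are Borel. The controls $\nu^k:=\hat u_k(\cdot,X,V_-,Z,\alpha)$ satisfy
\[
|\sigma_Y(\cdot,X,0,\nu^k,\alpha)|\le 1+|Z|+K|V|\quad\text{a.e.}
\]
The bound does not depend on $k$, so any predictable concatenation of them is admissible.

Let $y>w(t,x)$. We define $\nu$, $Y=Y^{\nu,\alpha}_{t,x,y}$ and $\Delta:=Y-V$ recursively. Set $\theta_0=t$, and use $\nu^k$ from $\theta_{k-1}$ until
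\[
\theta_k:=\inf\{s\ge\theta_{k-1}:\Delta_s\le1/k\}\wedge T.
\]
After $\theta_\infty:=\lim\theta_k$, use $\nu^1$. On $(\theta_{k-1},\theta_k)$ we have $1/k<\Delta$. The Lipschitz condition in $y$ therefore gives, a.e.\ on $[t,\theta_\infty]$,
\[
|\sigma_Y(\cdot,X,Y,\nu,\alpha)-Z|\le(K+1)\Delta,\qquad
\mu_Y(\cdot,X,Y,\nu,\alpha)-f(\cdot,X,V,Z,\alpha)\ge-(K+1)\Delta.
\]
By \eqref{decomp}, on this interval
\[
d\Delta=\Delta\big(-(K+1)\,ds+\lambda^\top dW\big)+dC',
\]
where $|\lambda|\le K+1$ and $C'$ is non-decreasing. Let $\Gamma$ be the stochastic exponential of the term in parentheses. It\^o's formula gives $d(\Delta/\Gamma)=dC'/\Gamma$, and so
\[
\inf_{[t,\theta_\infty]}\Delta\ge\Delta_t\inf_{[t,\theta_\infty]}\Gamma>0\quad\text{a.s.}
\]
On the other hand, $\Delta_{\theta_k}\le1/k$ on $\{\theta_k<T\}$. Hence, almost surely, $\theta_k=T$ for some $k$, and $Y(T)>V_T=g(X(T))$.

\medskip\noindent
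\emph{Step 4. Non-anticipativity.} Let $\mfu[\alpha]$ be the control of Step~3, and let $\tau=\tau(\alpha,\alpha')$. The processes $X$ associated with $\alpha$ and $\alpha'$ agree on $[t,\tau]$. The processes $V$ agree on $[t,\tau)$, being the right limits of $w(r,X(r))$ along rational $r$. The difference of their martingale parts then has finite variation up to $\tau$, so the processes $Z$ agree a.e.\ on $[t,\tau]$. The same follows for each $\nu^k$. By induction on $k$, the times $\theta_k\wedge\tau$ agree, as do the controls and the processes $Y$ up to these times. This is \eqref{na}. Thus $\mfu$ wins, and $v=w$.

\medskip\noindent
\emph{Step 5. Attainment.} If $\hat u$ is as in (iii) and $y=w(t,x)$, take $\mfu[\alpha]=\hat u(\cdot,X,V_-,Z,\alpha)$. It is admissible and non-anticipating as before. Now $d\Delta=\Delta(\kappa\,ds+\lambda^\top dW)+dC$ with bounded $\kappa,\lambda$, and $\Delta_t\ge0$. Hence $\Delta_T\ge0$. \qed

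\section{On games where both players control the whole state}\label{s4}

We now consider a state $S=S^{\nu,\alpha}_{t,z}$ in a Euclidean space, with
\[
dS(s)=\mu(s,S(s),\nu_s,\alpha_s)\,ds+\sigma(s,S(s),\nu_s,\alpha_s)\,dW_s,\qquad S(t)=z.
\]
The coefficients are Borel. They are Lipschitz and of linear growth in the state, uniformly in the other variables, and all controls are admissible. Given a Borel target $G$, a strategy $\mfu$ wins from $(t,z)$ if $S^{\mfu,\alpha}_{t,z}(T)\in G$ a.s.\ for all $\alpha$. Let $\Lambda$ be the set of points $(t,z)$ from which some strategy wins.

A family $(\theta^\alpha)\subset\Tc^t$ is \emph{non-anticipating} if $\theta^\alpha\wedge\tau(\alpha,\alpha')=\theta^{\alpha'}\wedge\tau(\alpha,\alpha')$ a.s.\ for all $\alpha,\alpha'$. Exit times of the state under a given strategy are an example. The two parts of the principle read as follows.
\begin{itemize}
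\item[] \textbf{GDP1.} If $\mfu$ wins from $(t,z)$, then $(\theta,S^{\mfu,\alpha}_{t,z}(\theta))\in B$ a.s.\ for all $\alpha$, all $\theta\in\Tc^t$ and every Borel set $B\supset\Lambda$.
\item[] \textbf{GDP2.} If a strategy $\mfu$ and a non-anticipating family $(\theta^\alpha)$ satisfy $(\theta^\alpha,S^{\mfu,\alpha}_{t,z}(\theta^\alpha))\in\Lambda$ a.s.\ for all $\alpha$, then $(t,z)\in\Lambda$.
\end{itemize}
The set $B$ appears because we do not claim that $\Lambda$ is measurable. When $S=(X,Y)$ and $G=\{y\ge g(x)\}$, the choice $B=\{y\ge v_*(t,x)\}$ gives the inequality in GDP1 of \cite{BN}.

A set of reals is $\mathbf\Delta^1_2$ if both it and its complement are projections of coanalytic sets. In the constructible universe there is a $\mathbf\Delta^1_2$ set that is not Lebesgue measurable; see \cite[Chapter~25]{Je}.

\begin{theorem}\label{indep}
{\rm(i)} Suppose that some $\mathbf\Delta^1_2$ set is not Lebesgue measurable. Then there is a game with $S=(X,Y)$ and $G=\{y\ge g(x)\}$, with compact convex $U,A$ and with $\mu,\sigma,g$ of class $C_b^\infty$, for which GDP2 fails. It fails even for a deterministic time, and with the interior of $\Lambda$ in its hypothesis. Moreover, $0\le v\le1$ and $v^*$ is not a viscosity subsolution of the associated equation.

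{\rm(ii)} In any extension of a model of ZFC by $\aleph_1$ random reals, GDP1 and GDP2 hold for all games.

Consequently, if ZFC is consistent, the statement that GDP1 and GDP2 hold for all games is independent of ZFC. The same is true for the class of smooth games described in {\rm(i)}.
\end{theorem}

\subsection{A smooth counterexample}

In the following game, noise produces a number $\xi$, and the player must answer with a number $b$ such that $(\xi,b)$ belongs to a certain set $C$. An answer exists for each $\xi$, but it cannot be chosen measurably. The remaining stages test membership in $C$ by smooth dynamics.

\begin{proof}[Proof of Theorem~\ref{indep}(i)]
\emph{Step 1.} Put $I=[0,1/2]$. We construct a coanalytic set $C\subset\R\times I$, with all sections $C_\xi$ non-empty, such that
\begin{equation}\label{thin}
\P[(\xi,b)\in C]=0\quad\text{for all random variables $\xi,b$ such that $\xi$ has a density.}
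\end{equation}
Let a non-measurable set $Q$ and its complement be the projections of coanalytic sets $C_0,C_1\subset\R\times I$. Removing a measurable kernel of $Q$ from a measurable hull, we get a Borel set $E$ of positive measure such that $E\cap Q$ and $E\setminus Q$ have inner measure zero. A quantile transform gives a Borel map $\psi:\R\to E$ under which nullsets have null preimages. Set
\[
C:=\{(\xi,b):(\psi(\xi),b)\in C_0\cup C_1\}.
\]
Coanalytic sets are universally measurable. If \eqref{thin} failed, the law of $(\psi(\xi),b)$ would thus charge a compact subset of $C_i\cap(E\times I)$ for some $i$. Its projection would be a compact subset of $E\cap Q$ or of $E\setminus Q$ with positive Lebesgue measure, which is impossible.

\emph{Step 2.} The analytic set $\R^2\setminus C$ is the projection of a $G_\delta$ set $H\subset\R^2\times I$. Write $\R^3\setminus H=\bigcup_{k\ge1}F_k$ with $F_k$ closed, and put $e_k=1/(12k^2)$. The set
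\[
F:=(\R^3\times\{0\})\cup\bigcup_{k\ge1}(F_k\times\{e_k\})
\]
is closed, so it is the zero set of some $h\in C_b^\infty(\R^4)$. Take $\chi\in C_b^\infty(\R)$, positive away from $0$, with $\chi(p)=p^2$ on $[-1,1]$. Take a smooth function $\rho$ with integral one that is positive on $(0,1)$ and zero elsewhere, and let $\rho_i=\rho(\cdot-i)$.

Let $T=6$, $U=[-1,1]^3$, $A=[-1,1]$, $X=(\xi,b,c,p,e,q)$ and $g=q^2/(1+q^2)$. With $\nu=(u_1,u_2,u_3)$, the dynamics are
\begin{align*}
d\xi&=\rho_0\,dW^1, & dp&=(\rho_2+\rho_4)u_2\,ds,\\
db&=\rho_2u_1\,ds, & de&=\big[\rho_2u_3+\rho_4(\chi(p)+1-u_2^2)\big]\,ds,\\
dc&=\rho_3\alpha\,ds, & dq&=\big[\rho_3\chi(e)+\rho_5h(\xi,b,c,e)\big]\,dW^1,
\end{align*}
and $dY=\rho_0u_1\,dW^1$. Since $Y$ is a martingale that can be kept constant, $0\le v\le1$.

We record two facts about the interval $[4,5]$. First, $e(5)>e(4)$ for every control. Equality would require both $p\equiv0$ and $|u_2|=1$ a.e., and these are incompatible. Second, if $p(4)=0$, the player can achieve $e(5)-e(4)=e_k$ for any $k$. She alternates between $u_2=1$ and $u_2=-1$ on intervals of length $1/(2k)$ in the clock $\int\rho_4\,ds$.

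Let $O:=\{x:|b|,|c|,|p|,|e|<1/2\}$.

\emph{Step 3.} Let $t\in[1,2]$, $x\in O$ and $y\ge g(x)$. We show that $(t,x,y)\in\Lambda$. The components $\xi$ and $Y$ no longer move. Choose $b'\in C_\xi$, and use a constant control on $[2,3]$ to steer $(b,p,e)$ to $(b',0,0)$. Whatever the opponent does, $(\xi,b',c(4))\notin H$. At time $4$, take the least $k$ with $(\xi,b',c(4))\in F_k$, and arrange that $e(5)=e_k$. This defines a strategy under which $q$ is constant, so it wins.

\emph{Step 4.} Let $t<1$ and $x\in O$. We show that $v(t,x)=1$. Suppose that $\mfu$ wins from some $y<1$, and fix $\alpha$. The event $N=\{Y(1)<1\}$ has positive probability, and on it $|q(6)|$ has a finite $\Fc^t_1$-measurable bound.

Given $\Fc^t_5$, the variable $q(6)$ is Gaussian, with variance proportional to the value of $h^2$ at time $5$. This value must vanish on $N$. Then $q(6)=q(4)$ on $N$, and conditioning on $\Fc^t_3$ shows in the same way that $e(3)=0$ on $N$. Hence $e(5)>0$ on $N$, and the definition of $F$ yields
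\begin{equation}\label{notH}
(\xi(1),b(3),c(4))\notin H\quad\text{a.s.\ on }N.
\end{equation}
By \eqref{na}, the triple $(N,\xi(1),b(3))$ is the same for all $\alpha$ that vanish on $[t,3]$. By \eqref{thin}, $(\xi(1),b(3))$ lies a.s.\ in the projection of $H$. The Jankov--von Neumann theorem \cite[Theorem~18.1]{Ke} gives an $\Fc^t_3$-measurable $c'\in I$ with $(\xi(1),b(3),c')\in H$ a.s. The control $\alpha=(c'-c(t))\1_{(3,4]}$ leads to $c(4)=c'$, contradicting \eqref{notH}.

\emph{Step 5.} By Step~4, the point $(t,x,y)=(0,0,1/2)$ is not in $\Lambda$. Start there and use $\mfu\equiv0$. At time $3/2$, the process $(\cdot,X,Y)$ lies in the open set $\{1<t<2,\ x\in O,\ y>g(x)\}$, which is contained in $\Lambda$ by Step~3. Thus GDP2 fails as stated.

Before time $2$ the player does not act on $X$, and the operator is that of Section~\ref{s2}. It equals $L\vp=-\partial_t\vp-\frac12\rho_0^2\partial_{\xi\xi}\vp$ whenever $|\partial_\xi\vp|\le1$. By Steps~3 and~4, the function $\vp=2-t$ touches $v^*$ locally from above at $(1,0)$. But $L_*\vp(1,0)=1>0$.
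\end{proof}

\subsection{A selection principle in the random real model}

Let $P,\mathsf A,\mathsf U$ be non-empty standard Borel spaces, let $m$ be an atomless probability on $P$, and let $R\subset P\times(\mathsf A\times\mathsf U)^2$ be Borel. Call a point $p\in P$ \emph{solvable} if some map $F:\mathsf A\to\mathsf U$ satisfies
\[
(p,a,F(a),a',F(a'))\in R\quad\text{for all }a,a'\in\mathsf A.
\]
Call $m$ \emph{solvable} if one can assign to each Borel map $\mathbf a:P\to\mathsf A$ a Borel map $\mathbf F[\mathbf a]:P\to\mathsf U$ so that, for all $\mathbf a,\mathbf a'$,
\begin{equation}\label{msolv}
\big(p,\mathbf a(p),\mathbf F[\mathbf a](p),\mathbf a'(p),\mathbf F[\mathbf a'](p)\big)\in R\quad\text{for $m$-a.e.\ }p.
\end{equation}
Neither $F$ nor $\mathbf F$ is required to be measurable.

\begin{proposition}\label{select}
After adding $\aleph_1$ random reals, the following hold for all such data.
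\begin{itemize}
\item[(i)] If $m$ is solvable, every Borel set of positive measure contains a solvable point.
\item[(ii)] If all points outside an $m$-nullset are solvable, then $m$ is solvable.
\end{itemize}
\end{proposition}

We use three standard facts; see \cite{Ku} and \cite[Chapter~3]{BJ}. A family $\mathbf r=(r_i)_{i\in I}$ is \emph{random} over a model $\mathsf M$ if it is generic for the measure algebra of $(2^\N)^I$ computed in $\mathsf M$. This forcing preserves cardinals. Borel sets and maps are interpreted in extensions through their codes.
\begin{itemize}
\item[(R1)] For $J\subset I$ in $\mathsf M$, the family $\mathbf r$ is random over $\mathsf M$ if and only if $\mathbf r|_J$ is random over $\mathsf M$ and $\mathbf r|_{I\setminus J}$ is random over $\mathsf M[\mathbf r|_J]$.
\item[(R2)] Each name for a real is forced to equal a Borel function, coded in $\mathsf M$, of countably many coordinates. The Boolean value of the statement that these coordinates lie in a Borel set coded in $\mathsf M$ is the class of that set.
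\item[(R3)] Every statement with parameters in $\mathsf M$ has Boolean value $0$ or $1$.
\end{itemize}

\begin{proof}
By the isomorphism theorem, we may take $P=2^\N$ with the coin-tossing measure. We may also take $\mathsf A=\mathsf U=2^\N$, by pulling $R$ back along Borel surjections with Borel right inverses.

\emph{Step 1.} In any model of ZFC, $m$ is solvable if and only if the measure algebra of $m$ forces its generic real $\dot r$ to be solvable. To see this, suppose first that $\dot F$ is a name for a solution at $\dot r$. For each $\mathbf a$, use (R2) to choose $\mathbf F[\mathbf a]$ such that $\mathbf F[\mathbf a](\dot r)=\dot F(\mathbf a(\dot r))$ is forced. The relation in \eqref{msolv} is then forced at $\dot r$, so it holds a.e.

Conversely, let $\mathbf F$ be given and let $r$ be random. In the extension, choose for each $a\in2^\N$ a Borel map $\mathbf a$ of the ground model with $a=\mathbf a(r)$, and put $F(a)=\mathbf F[\mathbf a](r)$. Since $r$ avoids all the exceptional nullsets in \eqref{msolv}, $F$ is a solution at $r$.

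\emph{Step 2.} Let $\mathsf N=\mathsf V[\mathbf r]$, where $\mathbf r=(r_i)_{i<\omega_1}$ is random over $\mathsf V$. By (R2), $R$ is coded in $\mathsf M=\mathsf V[\mathbf r|_J]$ for some countable $J\in\mathsf V$. In $\mathsf M$, let the Borel set $E\subset2^\N$ represent the Boolean value of the statement
\[
\text{``the measure algebra of $(2^\N)^{\omega_1}$ forces that $\dot r$ is solvable''.}
\]
Suppose that $r$ is random over $\mathsf M$ and that $\mathsf N'$ is an extension of $\mathsf M[r]$ by $\aleph_1$ random reals. By (R3) applied in $\mathsf M[r]$,
\begin{equation}\label{equiv}
r\text{ is solvable in }\mathsf N'\iff r\in E.
\end{equation}
By (R1), this applies to $\mathsf N'=\mathsf N[r]$ for any $r$ that is random over $\mathsf N$. Step~1 then shows that $m$ is solvable in $\mathsf N$ if and only if $m(E)=1$. Again by (R1), \eqref{equiv} applies to $r=r_i$ and $\mathsf N'=\mathsf N$ for $i\notin J$. Thus $r_i$ is solvable in $\mathsf N$ if and only if $r_i\in E$.

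\emph{Step 3.} Every Borel set of positive measure in $\mathsf N$ contains some $r_i$ with $i\notin J$. Indeed, it is coded in $\mathsf V[\mathbf r|_{J'}]$ for a countable $J'\supset J$. The remaining coordinates are random over this model, and an infinite independent sequence hits the set with probability one.

If $m$ is solvable and $m(B)>0$, apply this to $B\cap E$ to obtain (i). If $m$ is not solvable and $m(B)=1$, apply it to $B\setminus E$ to find an unsolvable point in $B$. This proves (ii).
\end{proof}

\subsection{Dynamic programming in the random real model}

\begin{proof}[Proof of Theorem~\ref{indep}(ii)]
Fix $(t,z)$. A \emph{continuation} of $(\nu,\alpha,\theta)\in\Uc^t\times\Ac^t\times\Tc^t$ is a non-anticipating map
\[
\mfc:\{\alpha':\tau(\alpha,\alpha')\ge\theta\}\to\{\nu':\tau(\nu,\nu')\ge\theta\}
\]
such that $S^{\mfc[\alpha'],\alpha'}_{t,z}(T)\in G$ a.s.\ for all $\alpha'$ in its domain.

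\emph{Step 1.} Write $S=S^{\nu,\alpha}_{t,z}$. We prove two claims.
\begin{itemize}
\item[(a)] If a continuation exists, then $(\theta,S(\theta))\in B$ a.s.\ for every Borel $B\supset\Lambda$.
\item[(b)] If $(\theta,S(\theta))\in\Lambda$ a.s., then a continuation exists.
\end{itemize}
Both are immediate if $\theta=t$ a.s. Otherwise $\theta>t$ a.s., by Blumenthal's law. The stopped path $\pi:=(\theta,W_{(\cdot\vee t)\wedge\theta}-W_t)$ then has an atomless law $m$ on a Polish space $P$. It generates $\Fc^t_\theta$ up to nullsets, so $(\theta,S(\theta))=\zeta(\pi)$ a.s.\ for a Borel map $\zeta$.

Take $\mathsf A=\Ac^0$ and $\mathsf U=\Uc^0$. Let $R$ consist of the $(p,\beta,\gamma,\tilde\beta,\tilde\gamma)$ such that, with $(s,z')=\zeta(p)$,
\[
S^{\gamma^{[s]},\beta^{[s]}}_{s,z'}(T)\in G\quad\text{and}\quad\tau(\gamma^{[s]},\tilde\gamma^{[s]})\ge\tau(\beta^{[s]},\tilde\beta^{[s]})\quad\text{a.s.}
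\]
This set is Borel by Lemma~\ref{cond}(ii) and Fubini's theorem. The relation $\mfu[\beta^{[s]}]=F(\beta)^{[s]}$ shows that $p$ is solvable if and only if $\zeta(p)\in\Lambda$.

Similarly, $m$ is solvable if and only if a continuation exists. The correspondence is
\[
\mfc[\alpha\oplus_\theta\mathbf a(\pi)]=\nu\oplus_\theta\mathbf F[\mathbf a](\pi).
\]
By Lemma~\ref{cond}(i), this formula can be used to define either map from the other. By Lemma~\ref{cond}(ii) and the independence of $W^\theta$ and $\pi$, condition \eqref{msolv} says exactly that the target constraint and \eqref{na} hold for $\mfc$ with conditional probability one given $\pi$.

If $B\supset\Lambda$, the Borel set $\{\zeta\notin B\}$ contains no solvable point, so (a) follows from Proposition~\ref{select}(i). In (b), take a Borel set of full probability on which $\pi$ is Borel and $\zeta(\pi)\in\Lambda$. Its image under $\pi$ is analytic, has full $m$-measure and consists of solvable points. Proposition~\ref{select}(ii) applies.

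The restriction of a winning strategy $\mfu$ is a continuation of $(\mfu[\alpha],\alpha,\theta)$. Thus (a) proves GDP1.

\emph{Step 2.} Let $\mfu$ and $(\theta^\alpha)$ be as in GDP2. By (b), we can choose a continuation $\mfc_\eta$ of $(\mfu[\eta],\eta,\theta^\eta)$ for every $\eta\in\Ac^t$. To paste them, fix a well-ordering $\prec$ of $\Ac^t$ and set
\[
E(\alpha,\eta):=\{\theta^\alpha=\theta^\eta\le\tau(\alpha,\eta)\},\qquad
H(\alpha,\eta):=E(\alpha,\eta)\setminus\operatorname*{ess\,sup}_{\eta'\prec\eta}E(\alpha,\eta').
\]
For fixed $\alpha$, the events $H(\alpha,\eta)$ belong to $\Fc^t_{\theta^\alpha}$ and are a.s.\ disjoint. By transfinite induction they have the same essential supremum as the $E(\alpha,\eta)$, namely $E(\alpha,\alpha)=\Omega$. The countably many that are not null therefore partition $\Omega$ up to a nullset.

Let $\alpha^\eta$ equal $\eta$ up to time $\theta^\eta$ and $\alpha$ afterwards. Summing over this partition, define
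\[
\mfu'[\alpha]:=\mfu[\alpha]\1_{[t,\theta^\alpha]}+\sum_\eta\1_{H(\alpha,\eta)}\,\mfc_\eta[\alpha^\eta]\,\1_{(\theta^\alpha,T]}\in\Uc^t.
\]
On $H(\alpha,\eta)$, the pair $(\mfu'[\alpha],\alpha)$ agrees with $(\mfc_\eta[\alpha^\eta],\alpha^\eta)$ a.e.\ on $[t,T]$. Hence the target is reached a.s.

It remains to check \eqref{na}. Let $\tau=\tau(\alpha,\tilde\alpha)$. Outside $E(\alpha,\tilde\alpha)$ we have $\tau\le\theta^\alpha\wedge\theta^{\tilde\alpha}$, because the family is non-anticipating. There both responses are given by $\mfu$ until $\tau$, and so they agree until $\tau$.

Inside $E(\alpha,\tilde\alpha)$, the events $E(\alpha,\eta)$ and $E(\tilde\alpha,\eta)$ coincide for every $\eta$. So do $H(\alpha,\eta)$ and $H(\tilde\alpha,\eta)$, up to nullsets. On $E(\alpha,\tilde\alpha)\cap H(\alpha,\eta)$ we thus have
\[
\tau(\mfu'[\alpha],\mfu'[\tilde\alpha])=\tau(\mfc_\eta[\alpha^\eta],\mfc_\eta[\tilde\alpha^\eta])\ge\tau(\alpha^\eta,\tilde\alpha^\eta)=\tau.
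\]
Therefore $\mfu'$ is a winning strategy, which proves GDP2.
\end{proof}

\section{Super-hedging under model uncertainty and constraints}\label{s5}

We return to ZFC and to the market of \cite[Section~4]{BN}. The log-prices $X$ have coefficients $\mu_X,\sigma_X$ as in Section~\ref{s2}. Their rates of return are $b=\mu_X+\frac12\gamma$, where $\gamma$ is the diagonal of $\sigma_X\sigma_X^\top$. The lending and borrowing rates $r^l,r^b$ are bounded Borel functions of $(t,x,a)$. The vector of amounts held in the stocks must lie in a Borel set $U\subset\R^d$ containing $0$. With $\1=(1,\dots,1)^\top$, the wealth has coefficients
\[
\sigma_Y=\sigma_X^\top u,\qquad \mu_Y=u^\top b+r^l(y-u^\top\1)^+-r^b(y-u^\top\1)^-.
\]

\begin{corollary}
Let $g$ be bounded and Borel. Suppose either that $U$ is bounded, or that $b-r^j\1=\sigma_X\lambda^j$ with bounded functions $\lambda^j$, $j\in\{l,b\}$. Then the super-hedging price $v$ equals $\sup_nw_n$, satisfies \eqref{exact}, and is a viscosity solution in the sense of Theorems~\ref{super} and~\ref{sub}. If $U$ is compact, an optimal strategy exists.
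\end{corollary}

\begin{proof}
Take $u_o=0$. For bounded $U$, condition \eqref{growth} is clear. In the other case it follows from $\mu_Y=r^jy+\sigma_Y^\top\lambda^j$, where $j$ depends on the sign of $y-u^\top\1$. The strategy $\mfu\equiv0$ gives $v\le e^{T|r^l|_\infty}|g|_\infty$, so \eqref{bdd} holds. The results of Section~\ref{s2} apply.
\end{proof}

This covers digital options, singular volatility matrices and non-convex constraints such as minimal position sizes. Unlike in \cite{BN}, the rates need not be ordered, and the risk premia $\lambda^j$ may depend on the prices.

\begin{thebibliography}{99}\small
\bibitem{BJ} T. Bartoszy\'nski and H. Judah. \emph{Set Theory: On the Structure of the Real Line}. A K Peters, 1995.
\bibitem{BL} E. Bayraktar and J. Li. Stochastic Perron for stochastic target games. \emph{Ann. Appl. Probab.}, 26:1082--1110, 2016.
\bibitem{BS} D. P. Bertsekas and S. E. Shreve. \emph{Stochastic Optimal Control: The Discrete-Time Case}. Academic Press, 1978.
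\bibitem{BMN} B. Bouchard, L. Moreau and M. Nutz. Stochastic target games with controlled loss. \emph{Ann. Appl. Probab.}, 24:899--934, 2014.
\bibitem{BN} B. Bouchard and M. Nutz. Stochastic target games and dynamic programming via regularized viscosity solutions. \emph{Math. Oper. Res.}, 41:109--124, 2016. arXiv:1307.5606.
\bibitem{BPT} B. Bouchard, D. Possama\"i and X. Tan. A general Doob--Meyer--Mertens decomposition for $g$-supermartingale systems. \emph{Electron. J. Probab.}, 21, 2016. arXiv:1505.00597.
\bibitem{CP} P. Cardaliaguet and S. Plaskacz. Invariant solutions of differential games and Hamilton--Jacobi--Isaacs equations for time-measurable Hamiltonians. \emph{SIAM J. Control Optim.}, 38:1501--1520, 2000.
\bibitem{CTT} J. Claisse, D. Talay and X. Tan. A pseudo-Markov property for controlled diffusion processes. \emph{SIAM J. Control Optim.}, 54:1017--1029, 2016.
\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.}, 27:1--67, 1992.
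\bibitem{DHK} S. Drapeau, G. Heyne and M. Kupper. Minimal supersolutions of BSDEs under volatility uncertainty. \emph{Stochastic Process. Appl.}, 125, 2015. arXiv:1306.6545.
\bibitem{EPQ} N. El Karoui, S. Peng and M. C. Quenez. Backward stochastic differential equations in finance. \emph{Math. Finance}, 7:1--71, 1997.
\bibitem{Je} T. Jech. \emph{Set Theory}. Springer, third edition, 2003.
\bibitem{Ke} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.
\bibitem{Ku} K. Kunen. Random and Cohen reals. In \emph{Handbook of Set-Theoretic Topology}, pages 887--911. North-Holland, 1984.
\bibitem{Le} Y. J. Levy. Independence of existence of measurable equilibrium selections. \emph{Israel J. Math.}, 2025.
\bibitem{NN} A. Neufeld and M. Nutz. Superreplication under volatility uncertainty for measurable claims. \emph{Electron. J. Probab.}, 18, 2013.
\bibitem{Pe} S. Peng. Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob--Meyer's type. \emph{Probab. Theory Related Fields}, 113:473--499, 1999.
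\bibitem{PTZ} D. Possama\"i, X. Tan and C. Zhou. Stochastic control for a class of nonlinear kernels and applications. \emph{Ann. Probab.}, 46:551--603, 2018.
\bibitem{PS} K. Prikry and W. D. Sudderth. Measurability of the value of a parametrized game. \emph{Internat. J. Game Theory}, 45:675--683, 2016.
\bibitem{So} R. M. Solovay. A model of set-theory in which every set of reals is Lebesgue measurable. \emph{Ann. of Math.}, 92:1--56, 1970.
\bibitem{ST} H. M. Soner and N. Touzi. Dynamic programming for stochastic target problems and geometric flows. \emph{J. Eur. Math. Soc.}, 4:201--236, 2002.
\bibitem{STZ} H. M. Soner, N. Touzi and J. Zhang. Dual formulation of second order target problems. \emph{Ann. Appl. Probab.}, 23:308--347, 2013.
\bibitem{SY} C. Stricker and M. Yor. Calcul stochastique d\'ependant d'un param\`etre. \emph{Z. Wahrsch. Verw. Gebiete}, 45:109--133, 1978.
\end{thebibliography}

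\end{document}
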